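\documentclass[11pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}\newcommand{\M}{\mathbb M}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tot}{Tot}

\title{Semi-classical states of nonlinear Dirac equations at
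essential critical sets under Berestycki--Lions conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct solutions of
\[
-i\eps\alpha\cdot\nabla w+a\beta w+V(x)w=g(|w|)w\quad\text{in }\R^3
\]
which concentrate, as $\eps\to0$, simultaneously at any finite family of
homologically nontrivial critical sets of $V$. These may be minima, maxima or
degenerate saddles. The function $g\ge0$ is merely continuous and satisfies
conditions of Berestycki--Lions type; no monotonicity, convexity or
Ambrosetti--Rabinowitz condition is needed. Under a weak monotonicity
condition there is exactly one peak at each set and its profile is a ground
state. In that case continuous potential wells are also allowed, and so is
critical growth with an arbitrary coefficient, which answers a question of
Bartsch and Xu. The proof combines a positivity property of the energy with an
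excision argument for the homology of sublevel sets.
\end{abstract}

\section{Introduction and main result}

Standing waves of a self-interacting Dirac field in an external electric
potential are governed by the equation
\begin{equation}\label{D}
-i\eps\alpha\cdot\nabla w+a\beta w+V(x)w=g(|w|)w,\qquad w\in H^1(\R^3,\C^4).
\end{equation}
Here $\eps$ stands for Planck's constant, $a>0$ is proportional to the mass,
and, in terms of the Pauli matrices $\sigma_1,\sigma_2,\sigma_3$,
\[
\alpha_l=\begin{pmatrix}0&\sigma_l\\ \sigma_l&0\end{pmatrix},\qquad
\beta=\begin{pmatrix}I&0\\0&-I\end{pmatrix}.
\]
For small $\eps$ one expects solutions made of narrow peaks near critical
points of $V$. A peak at a point where $V=\mu$ should be modelled on a solution of
\begin{equation}\label{lim}
-i\alpha\cdot\nabla U+a\beta U+\mu U=g(|U|)U,\qquad U\in H^1(\R^3,\C^4).
\end{equation}

The study of such states goes back to Ding \cite{Ding}. Ding and Xu \cite{DX}
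obtained one peak at the bottom of a local potential well. They assumed that
$g$ is $C^1$, that $g'>0$, that $(sg(s))'$ is nondecreasing, and that the
nonlinearity is either subcritical of Ambrosetti--Rabinowitz type or
asymptotically linear. For power nonlinearities, many solutions in one well
were found by Wang and Zhang \cite{WZ} and by Chen and Gou \cite{CG,CG2}. The
work closest to ours is that of Bartsch and Xu \cite{BX}. They obtained one
peak at an isolated extremum, or at a saddle which is a maximum along a
subspace $X$ and a minimum along $X^\perp$. They assumed $g'>0$, a condition of
Ambrosetti--Rabinowitz type, $g(s)\ge\kappa s+\lambda s^{p-2}$ with
$\lambda>0$, $2<p<3$, and $g'(s)\to\kappa$ with $\kappa$ below a threshold.
They asked whether this threshold can be removed.

We show that concentration occurs under far weaker hypotheses on $g$, at
general critical sets, and at several of them at once. We assume
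\begin{itemize}
\item[$(V_1)$] {\it $V$ is continuous and $\sup|V|<a$.}
\end{itemize}
Homology is singular homology with coefficients in a fixed field.

\begin{Def}
A compact set $K$ is an \emph{essential critical set} at level $\mu$ if it has
an open neighbourhood $\Lambda$ such that
\begin{itemize}
\item[(a)] $V\in C^1(\Lambda)$, $K=\{x\in\Lambda:V(x)=\mu,\ \nabla V(x)=0\}$,
and the set of critical values of $V|_\Lambda$ has empty interior;
\item[(b)] for every open $O$ with $K\subset O\subset\Lambda$, the map
$H_*(O,O\cap\{V<\mu\})\to H_*(\Lambda,\Lambda\cap\{V<\mu\})$ is not zero.
\end{itemize}
We call $K$ a \emph{well} at level $\mu$ if $K=\{x\in\Lambda:V(x)=\mu\}$ for a
bounded open set $\Lambda$ with $\mu=\min_{\overline\Lambda}V<\min_{\partial\Lambda}V$.
\end{Def}

Conditions (a) and (b) persist when $\Lambda$ is shrunk. The last part of (a)
is automatic if $K$ is isolated in the critical set or, by Sard's theorem, if
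$V\in C^3$. Thus a well is essential if $V$ is $C^3$ near it. By the second
deformation lemma \cite{Chang}, every isolated critical point with a nonzero
critical group is essential. For the critical points of \cite{BX}, (b) is
immediate from the class of a small disc of $X$ in
$H_*(\R^3,\R^3\setminus X^\perp)$.

Let $K_1,\dots,K_k$ be pairwise disjoint sets of these kinds, with levels
$\mu_1,\dots,\mu_k$. Put $\bar\mu=\max\mu_j$ and $G(s)=\int_0^sg(t)t\,dt$. Our
conditions on the nonlinearity are:
\begin{itemize}
\item[$(g_1)$] {\it $g\in C[0,\infty)$, $g(0)=0$ and $g\ge0$;}
\item[$(g_2)$] {\it $g(s)/s\to0$ as $s\to\infty$, and
$2G(s_0)>(a+\bar\mu)s_0^2$ for some $s_0>0$.}
\end{itemize}
For critical growth, $(g_2)$ is replaced by
\begin{itemize}
\item[$(g_2')$] {\it $g(s)/s\to\kappa\in(0,\infty)$ as $s\to\infty$, and
$\liminf_{s\to\infty}(g(s)-\kappa s)>\bar\mu-a/2$.}
\end{itemize}

\begin{Thm}\label{A}
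Assume $(V_1)$, $(g_1)$, $(g_2)$, and let $K_1,\dots,K_k$ be essential
critical sets. Then there are $C,c>0$ such that, for all small $\eps>0$:
\begin{itemize}
\item[$(i)$] equation \eqref{D} has a solution
$w_\eps\in\bigcap_{2\le q<\infty}W^{1,q}(\R^3,\C^4)$;
\item[$(ii)$] there is a set $P_\eps$ of at most $C$ points such that
$|w_\eps|\ge c$ on $P_\eps$ and
\[
|w_\eps(x)|\le C\exp\big(-\tfrac c\eps\dist(x,P_\eps)\big);
\]
as $\eps\to0$, $\max_{x\in P_\eps}\dist(x,\bigcup_jK_j)\to0$ and
$\dist(P_\eps,K_j)\to0$ for every $j$;
\item[$(iii)$] every sequence $\eps\to0$ has a subsequence along which
\[
w_\eps(\eps\,\cdot)-\sum_{i=1}^NU^i(\cdot-y^i_\eps)\to0\quad\text{in }H^1 .
\]
Here $|y^i_\eps-y^{i'}_\eps|\to\infty$ for $i\ne i'$, each $\eps y^i_\eps$
tends to a point of some $K_j$, and $U^i\neq0$ solves \eqref{lim} with
$\mu=\mu_j$.
\end{itemize}
If $k=1$, the same holds with $(g_2')$ in place of $(g_2)$.
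\end{Thm}

The peaks can be counted and identified under a condition which every
nondecreasing $g$ satisfies:
\begin{itemize}
\item[$(g_3)$] {\it $s\mapsto\sqrt s\,\big(a-\sup V+g(s)\big)$ is nondecreasing.}
\end{itemize}

\begin{Thm}\label{B}
Assume $(V_1)$, $(g_1)$, $(g_3)$ and either $(g_2)$ or $(g_2')$. Let each
$K_j$ be an essential critical set or a well. Then $(i)$--$(iii)$ hold with
$N=k$, $P_\eps=\{x_\eps^1,\dots,x_\eps^k\}$ and $y^j_\eps=x^j_\eps/\eps$, where
$x^j_\eps$ maximizes $|w_\eps|$ in a fixed neighbourhood of $K_j$. Each $U^j$
is a least energy solution of \eqref{lim} with $\mu=\mu_j$.
\end{Thm}

The case of one well contains both main theorems of \cite{DX}. The case of one
isolated critical point removes the restriction on $\kappa$ in \cite{BX}. Even
the pure critical term $\kappa|w|w$ is allowed if $\bar\mu<a/2$. Near the edge
of the spectral gap no growth condition is needed.

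\begin{Thm}\label{Cthm}
Assume $(V_1)$, $(g_1)$ and $\limsup_{s\to0}G(s)/s^6=\infty$. There is
$\mu_*>-a$, depending only on $a$, $g$ and $k$, such that Theorem \ref{A}
holds without $(g_2)$ whenever $\bar\mu<\mu_*$.
\end{Thm}

This covers $|w|^{p-2}w$ for $2<p<6$, in particular the cubic nonlinearity.

\begin{Rem}
Under $(g_3)$, the inequality in $(g_2)$ is necessary for \eqref{lim} to have
a nontrivial solution at $\mu=\bar\mu$ (Lemma \ref{ground}). The bound $p<6$
is necessary by \eqref{poh}. Some topological condition on $K_j$ is also
necessary: if $V=x_1^3+x_2^2+x_3^2$ near $0$, then \eqref{force} rules out
$(ii)$ and $(iii)$ for $K_1=\{0\}$. On the other hand, without $(g_3)$ we do
not determine the number of peaks at each $K_j$, and we treat neither merely
continuous wells nor $(g_2')$ with $k\ge2$.
\end{Rem}

For the Schr\"odinger equation the corresponding theory began with Floer and
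Weinstein \cite{FW} and was localized by del Pino and Felmer \cite{DF}. The
conditions of Berestycki and Lions \cite{BL} were reached by Byeon and Jeanjean
\cite{BJ} for wells and by Byeon and Tanaka \cite{BT} for topologically stable
critical points. Those proofs use that the mountain pass value is the least
energy, which prevents a peak from splitting. We do not know this for
\eqref{lim} under $(g_1)$, $(g_2)$. Moreover $G(|\cdot|)$ need not be convex,
so the reduction to the positive spectral subspace in \cite{DX,BX} is not
available.

We therefore allow peaks to split. The Pohozaev identity shows that each peak
costs a definite amount of energy, so their number is bounded. As a result the
homology of sublevel sets, as a function of the region where peaks are
allowed, is a polynomial functor in the sense of Goodwillie and Weiss
\cite{Weiss}. Its highest nonzero cross effect satisfies excision, and so it
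detects essential critical sets. The resulting critical points may have
unwanted peaks. We place these on auxiliary tori, from which an exact solution
of \eqref{D} can be cut out.

The use of cross effects is borrowed from \cite{Weiss}, although we prove what
we need. The cutting is modelled on the excision argument of relative index
theory \cite{GL}. Maximizing over the lower spinor is Talman's principle from
the linear theory \cite{Talman,DES}. Pohozaev identities for Dirac equations
appear in \cite{ES} and, in local form, in \cite{WZ,CG}. The critical estimate
follows the strategy of \cite{BN,BX2}.

Section \ref{S2} treats the limit equation and introduces the modified
functionals. Section \ref{S3} contains the compactness and topological
arguments. The theorems are proved in Section \ref{S4}.

\section{The variational framework}\label{S2}

Let $D=-i\alpha\cdot\nabla$, $H_0=D+a\beta$ and
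$\widehat G(s)=\frac12g(s)s^2-G(s)$. Put $\nu=(a-\sup|V|)/4$ and fix $s_1>0$
with $g\le\nu$ on $[0,s_1]$. We write $|\cdot|_q$ for the $L^q$ norm and
$(\cdot,\cdot)$ for the real $L^2$ product. Spinors are written
$u=(\phi,\chi)$ with $\phi,\chi\in\C^2$.

Let $\Omega$ be $\R^3$ or a large cubic flat torus; constants will not depend
on $\Omega$. The space $E=H^{1/2}(\Omega,\C^4)$ has the norm
$\|u\|=\big||H_0|^{1/2}u\big|_2$ and the spectral splitting $E^+\oplus E^-$.
We have $a|u|_2^2\le\|u\|^2$, $|u|_3\le C\|u\|$ and
$|H_0u|_2^2=|\nabla u|_2^2+a^2|u|_2^2$. The subspace $E^+$ is the graph of the
Fourier multiplier $\phi\mapsto\chi$ with symbol
$\sigma\cdot\xi/(a+\sqrt{a^2+|\xi|^2})$. Hence also $E=E^+\oplus\{(0,\chi)\}$.

We use two standard local facts, which hold for systems as well. If $u\in H^1$
and $|Du|\le C|u|$ on $B_1(x)$, then the elliptic $W^{1,2}$ and $W^{1,6}$
estimates give
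\begin{equation}\label{loc}
\|u\|_{C^{1/2}(B_{1/2}(x))}\le C'\|u\|_{L^2(B_1(x))}.
\end{equation}
Next let $u\in H^1$ solve $Du+\partial_u\cL(x,u)=0$, where $\cL\in C^1$ and
$|\cL|+|\partial_x\cL|+|u||\partial_u\cL|\le C|u|^2$. Testing with
$\xi\partial_lu$ for a cut-off function $\xi$ gives
\begin{equation}\label{force}
\Big|\int\xi\,\partial_x\cL(x,u)\Big|\le C'\int|\nabla\xi|\,|u|\,(|u|+|\nabla u|).
\end{equation}

\subsection{The limit equation}

In this subsection $g$ satisfies $(g_1)$ and $g(s)\le C(1+s)$, so that
solutions of \eqref{lim} are bounded by a bootstrap. Their energy is
$T_\mu(U)=\frac12((H_0+\mu)U,U)-\int G(|U|)=\int\widehat G(|U|)$. Testing
\eqref{lim} with a truncation of $x\cdot\nabla U$ gives the Pohozaev identity
$6T_\mu(U)=(DU,U)=2(-i\sigma\cdot\nabla\phi,\chi)$. The two rows of
\eqref{lim} are
\[
-i\sigma\cdot\nabla\phi=(a-\mu+g(|U|))\chi,\qquad
-i\sigma\cdot\nabla\chi=(g(|U|)-a-\mu)\phi .
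\]
Thus for every real $\mu$ and every bounded solution,
\begin{equation}\label{poh}
3T_\mu(U)=\int(a-\mu+g(|U|))|\chi|^2=\int(g(|U|)-a-\mu)|\phi|^2 .
\end{equation}
In particular $T_\mu(U)\ge0$ whenever $\mu<a$.

\begin{Lem}\label{apriori}
Let $c>0$ and $\kappa=\limsup_{s\to\infty}g(s)/s$. Consider all solutions of
\eqref{lim} of energy at most $c$, where $|\mu|\le a-2\nu$ and $g$ is replaced
by any continuous $f$ with $0\le f\le g$. They are uniformly bounded in
$H^{1/2}$. If $8\kappa^2c<9\pi^2$, they are uniformly bounded in $L^\infty$.
\end{Lem}

\begin{proof}
Put $m=a-\mu+f(|U|)$, $\omega=m^{1/2}|\chi|$ and
$\varphi=|\phi|1_{\{|\phi|>s_1/2\}}$. Then $|\omega|_2^2\le3c$ by \eqref{poh}.
From $m\le C(1+\varphi+|\chi|)$ we get
$m^{1/2}\le C(1+\varphi^{1/2}+\omega^{1/3})$, so
\[
|\sigma\cdot\nabla\phi|=m^{1/2}\omega\le C\omega+C(\varphi^{1/2}\omega+\omega^{4/3}).
\]
Since $|\phi|\le C|x|^{-2}*|\sigma\cdot\nabla\phi|$, the
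Hardy--Littlewood--Sobolev inequality gives $|\phi|\le f_1+f_2$ with
$|f_1|_6\le C$ and $|f_2|_3\le C(1+|\varphi|_3^{1/2})$. As
$\varphi\le Cf_1^2+2f_2$, the norm $|\varphi|_3$ is bounded. Now
$f(|U|)|\phi|^2\le\nu|\phi|^2+\omega^2+C\varphi^3$, while \eqref{poh} gives
$2\nu|\phi|_2^2\le\int f(|U|)|\phi|^2$. Hence $|U|_2$ and $\int f(|U|)|U|^2$
are bounded. Finally $f(s)s\le Cs+C(f(s)s^2)^{2/3}$, so $H_0U$ is bounded in
$L^2+L^{3/2}\subset H^{-1/2}$.

Suppose that $N=|U|_\infty\to\infty$ along a sequence; we may assume
$|U(0)|=N$. By \eqref{loc}, a subsequence of $N^{-1}U(\cdot/N)$ converges
locally uniformly to some $v=(\phi,\chi)\in L^3\setminus\{0\}$ with
\[
Dv=\lambda(x)v,\qquad 0\le\lambda\le\kappa|v|,\qquad \int\lambda|\chi|^2\le3c .
\]
Testing with truncations of $\beta v$ gives
$\int\lambda|\phi|^2=\int\lambda|\chi|^2$. Frank and Loss \cite{FL} proved that
$\int|\lambda|^3\ge27\pi^2/4$ if $\lambda\in L^3$ is real and
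$-i\sigma\cdot\nabla\psi=\lambda\psi$ has a solution
$0\ne\psi\in L^3(\R^3,\C^2)$. Applying this to $\phi+\chi$ or $\phi-\chi$, we
find $27\pi^2/4\le\kappa^2\int\lambda|v|^2\le6\kappa^2c$.
\end{proof}

For $|\mu|<a$ and $\phi\in H^1(\R^3,\C^2)$ we maximize the energy density over
$\chi$. This gives
\begin{gather*}
L_\mu(s,q)=\tfrac{a+\mu}2s^2+\max_{t\ge0}\Big\{qt-\tfrac{a-\mu}2t^2-G\big(\sqrt{s^2+t^2}\big)\Big\},\\
I_\mu(\phi)=\int L_\mu(|\phi|,|\sigma\cdot\nabla\phi|)\ge T_\mu(\phi,\chi)
\quad\text{for all }\chi .
\end{gather*}
If $g$ is bounded, then $|L_\mu|\le C(s^2+q^2)$ and $I_\mu(\phi)$ is continuous
in $(\mu,\phi)$. Let $d(\mu)$ be the infimum of $\max I_\mu\circ p$ over all
paths $p:[0,1]\to H^1$ with $p(0)=0$ and $I_\mu(p(1))<0$. Let $\gamma(\mu)$ be
the infimum of the energies of nontrivial solutions of \eqref{lim}. Both may
be $+\infty$.

\begin{Lem}\label{ground}
Let $g\le M$.
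\begin{itemize}
\item[$(i)$] For $|\mu|<a$, solutions satisfy $|U|_\infty^2\le CT_\mu(U)$, where
$C$ depends only on $a$, $M$ and a positive lower bound for $a-\mu$.
\item[$(ii)$] There is $\tau>0$ such that nontrivial solutions with
$|\mu|\le a-2\nu$ satisfy $|U|_\infty>s_1$, $T_\mu(U)\ge\tau$ and
$|U|_2^2\ge3\tau/M$. On this interval $\gamma$ is lower semicontinuous, and it
is attained when finite.
\item[$(iii)$] Assume $(g_3)$ and let $U\ne0$ be a solution with parameter
$\mu'\in(-a,\sup V]$. Then $T_{\mu'}(U)\ge d(\mu)$ for $-a<\mu\le\mu'$, with
strict inequality if $\mu<\mu'$. Moreover $2G(s)>(a+\mu')s^2$ for some $s$.
\end{itemize}
\end{Lem}

\begin{proof}
By \eqref{poh} and the equation, $|\chi|_2^2+|\nabla\phi|_2^2\le CT_\mu(U)$.
Sobolev's inequality and \eqref{loc} give $(i)$. If $|U|_\infty\le s_1$, the
last integral in \eqref{poh} is nonpositive, so $U=0$. The other bounds in
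$(ii)$ follow from $(i)$ and \eqref{poh}. Given solutions of bounded energy,
translate their maxima to $0$ and pass to the limit, using Lemma \ref{apriori},
\eqref{loc} and Fatou's lemma in the first integral of \eqref{poh}. This
completes $(ii)$.

For $(iii)$, a maximizer $t=t(s,q)$ in $L_{\mu'}$ solves
$q=t\,(a-\mu'+g(\sqrt{s^2+t^2}))$. By $(g_3)$, $q/\sqrt t$ is nondecreasing in
$t$, strictly if $s>0$. So $t$ is unique, $\partial_qL_{\mu'}=t$, and $t/q^2$ is
nonincreasing in $q$. The function
\[
\ell\mapsto L_{\mu'}(s,q/\ell)+\tfrac13q\,t(s,q)(1-\ell^{-3})
\]
has derivative $q\ell^{-4}\big(t(s,q)-\ell^2t(s,q/\ell)\big)$. It therefore
increases for $\ell<1$ and decreases for $\ell>1$, strictly if $sq>0$. Let
$\Psi(\ell)$ be its integral over $\R^3$, with $s=|\phi|$ and
$q=|\sigma\cdot\nabla\phi|$. Here $t=|\chi|$, so with $c=T_{\mu'}(U)$ we have
$\Psi(1)=c$ and $\int qt=3c$. Hence
\[
I_{\mu'}(\phi(\cdot/\ell))=c-\ell^3\big(\Psi(1)-\Psi(\ell)\big).
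\]
This is at most $c$ and tends to $-\infty$ as $\ell\to\infty$, while
$\phi(\cdot/\ell)\to0$ in $H^1$ as $\ell\to0$. Since
$I_\mu\le I_{\mu'}-\frac{\mu'-\mu}2|\cdot|_2^2$, the first claim follows.
Dividing by $\ell^3$ and letting $\ell\to\infty$ gives
$\int L_{\mu'}(|\phi|,0)<0$, which implies the second.
\end{proof}

\subsection{Truncation of the nonlinearity}

Let $d_M$ denote the value $d$ for the nonlinearity $\min\{g,M\}$. It is
nonincreasing in $M$.

\begin{Lem}\label{upper}
Let $-a<\mu\le\bar\mu$. Under $(g_2)$, $d_M(\mu)<\infty$ for large $M$. Under
$(g_2')$, $d_M(\mu)<c_*:=9\pi^2/(8\kappa^2)$ for large $M$. If
$\limsup_{s\to0}G(s)/s^6=\infty$, then $d_M(\mu)\to0$ as $\mu\to-a$, for every
$M>0$.
\end{Lem}

\begin{proof}
We have $L_\mu(s,q)\le\frac{a+\mu}2s^2+\frac{q^2}{2(a-\mu)}-G(s)$. Fix a unit
vector $e\in\C^2$. Under $(g_2)$, let $\phi=s_0e$ on a large ball and cut it off
in a layer of width one. Then $I_\mu(\phi)<0$ for large $M$.

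For the last claim take $\phi=s\,\xi(\cdot/\ell)e$, with $s$ small and $\xi$ a
cut-off function equal to $1$ on $B_1$. For $\mu$ close to $-a$ we get
$I_\mu(\phi)\le Cs^2\ell-\frac12G(s)\ell^3$. Thus
$d_M(\mu)\le Cs^3G(s)^{-1/2}$, which can be made arbitrarily small.

Now assume $(g_2')$. The spinor
\[
U_0=(\phi_0,\chi_0)=\tfrac3\kappa(1+|x|^2)^{-3/2}\,(e,\ i\sigma\cdot x\,e)
\]
solves $DU_0=\kappa|U_0|U_0$. Direct computation gives
\[
\tfrac\kappa6|U_0|_3^3=c_*,\qquad \int|U_0||\phi_0|^2=\int|U_0||\chi_0|^2,\qquad
|\chi_0|_2^2=3|\phi_0|_2^2 .
\]
For $v=(t\phi_0,\chi)$ with $t\ge0$ it follows that
\begin{equation}\label{bubble}
T_*(v):=t\kappa\,(|U_0|\chi_0,\chi)-\tfrac\kappa3|v|_3^3
\le\kappa\int\big(\tfrac12|U_0||v|^2-\tfrac13|v|^3\big)\le c_* ,
\end{equation}
and $T_*(v)=c_*$ only for $v=U_0$. Fix $t_1$ with
$t_1|\phi_0|_3>\frac32|U_0|_3$. Then $T_*(v)<0$ when $t=t_1$.

Let $\lambda\to0$ and $t_\lambda\to t$ in $[0,t_1]$. Put
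$\phi_\lambda=\lambda^{-1}\phi_0(\cdot/\lambda)$. For the untruncated $g$,
write $I_\mu(t_\lambda\phi_\lambda)=T_\mu(\lambda^{-1}v_\lambda(\cdot/\lambda))$,
where $v_\lambda=(t_\lambda\phi_0,\chi_\lambda)$ is given by the largest
pointwise maximizer. Then
\[
t_\lambda\kappa|U_0|\chi_0=\lambda\big(a-\mu+g(|v_\lambda|/\lambda)\big)\chi_\lambda .
\]
Since $a-\mu+g(s)\ge cs$, we get $|\chi_\lambda|\le C|U_0|$. The equation also
shows that $\chi_\lambda$ converges pointwise. So $v_\lambda\to v$ in
$L^2\cap L^3$ for some $v$. By $(g_2')$ there is $b>\mu-a/2$ with
$G(s)\ge\frac\kappa3s^3+\frac b2s^2-C\min\{s^2,1\}$. Consequently
\[
I_\mu(t_\lambda\phi_\lambda)\le T_*(v_\lambda)+\tfrac\lambda2
\Big[(a+\mu-b)t_\lambda^2|\phi_0|_2^2-(a-\mu+b)|\chi_\lambda|_2^2\Big]+o(\lambda).
\]
If $v\ne U_0$, the right side tends to $T_*(v)<c_*$. If $v=U_0$, the bracket
tends to $(4(\mu-b)-2a)|\phi_0|_2^2<0$. By \eqref{bubble}, for small $\lambda$
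the path $t\phi_\lambda$, $0\le t\le t_1$, thus stays below $c_*$ and ends at a
negative level. The truncated functionals are continuous on this path and
decrease to $I_\mu$. By compactness the same holds for them when $M$ is large.
\end{proof}

We now fix $M$ and a number $s_*$.
\begin{itemize}
\item Under $(g_2)$ or $(g_2')$, take $M_0$ as in Lemma \ref{upper}. Let $s_*$
be the $L^\infty$ bound of Lemma \ref{apriori} for $c=\sum_jd_{M_0}(\mu_j)$,
respectively $c=\max_jd_{M_0}(\mu_j)$. Choose $M\ge M_0$ with $g\le M$ on
$[0,s_*+1]$.
\item For Theorem \ref{Cthm}, take $s_*=1$ and $M=\max_{[0,2]}g$. By Lemmas
\ref{ground}$(i)$ and \ref{upper} there is $\mu_*$ with the following property:
if $\bar\mu<\mu_*$, solutions of the truncated limit equations at the levels
$\mu_j$ with energy at most $\sum_jd_M(\mu_j)$ are bounded by $s_*$.
\end{itemize}
\emph{Until the last paragraph of Section \ref{S4}, $g$ denotes
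$\min\{g,M\}$}, and $d_j=d_M(\mu_j)$. Truncation preserves $(g_3)$.

\subsection{The modified functionals}

We regard each $K_j$ either as essential or as a well; the second option is
used only under $(g_3)$. Take small open neighbourhoods $\Lambda_j$ of the $K_j$
with disjoint closures, all inside an open box $Q$. For a well we take
$\Lambda_j=\Lambda\cap\{V<\mu_j'\}$ with $\mu_j'>\mu_j$ close to $\mu_j$. Fix
$\eta\in(0,1]$ and put $c_0=\sum_jd_j+\eta$.

Let $\T_1,\dots,\T_k$ be copies of a cubic flat torus much larger than $Q$. We
view $Q$ as a subset of each, and let $\M$ be their disjoint union. Define
$W_j\in C(\T_j)$ by $W_j\equiv\mu_j$ if $K_j$ is essential. For a well put
$W_j=V$ on $\Lambda_j$ and $W_j=\mu_j'$ elsewhere. The unknown is
$u=(u_0,\dots,u_k)$, with $u_0\in E_0=H^{1/2}(\R^3,\C^4)$ and
$u_j\in E_j=H^{1/2}(\T_j/\eps,\C^4)$. \emph{In functionals and equations,
coefficients such as $V$ and $W_j$ are evaluated at $\eps x$.} Put
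\begin{align*}
\Phi_0(u_0)&=\tfrac12((H_0+V)u_0,u_0),\\
\Phi_j(u_j)&=\tfrac12((H_0+W_j)u_j,u_j)-\int G(|u_j|)-(|u_j|_2^2-R)_+^2 ,\qquad j\ge1,
\end{align*}
where $R\ge1$ is chosen below. Since $G(s)\le\frac\nu2s^2+Cs^3$, we can decrease
$\tau$ and find $\varrho\in(0,\sqrt a)$ such that
\begin{equation}\label{sphere}
\Phi_j\ge0\ \text{ on }\{u\in E_j^+:\|u\|\le\varrho\},\qquad
\Phi_j\ge\tau\ \text{ on }\{u\in E_j^+:\|u\|=\varrho\}.
\end{equation}
Let $m_0=\tau/M$ and $\bar c=\sum_jd_j+3$. Fix
$R\ge1+m_0+2\bar c/\nu$ such that $\sum_i|U^i|_2^2<R$ for every family of
nontrivial solutions of \eqref{lim} with parameters $|\mu^i|\le a-2\nu$ and
total energy at most $\bar c$. This is possible by Lemmas \ref{apriori} and
\ref{ground}.

Fix a concave $C^1$ function $h$ with $h(0)=0$, $0\le h'\le\nu/4$ and
$h\equiv\delta\in(0,\tau/4]$ on $[m_0,\infty)$. A \emph{window} is a function
$\theta\in C^1(\M,[0,1])$. The functional
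\[
F_\theta(u)=\sum_{j=0}^k\Phi_j(u_j)+\sum_{j=1}^kh\Big(\int(1-\theta)|u_j|^2\Big)
\]
penalizes mass outside the window and is nonincreasing in $\theta$.

The link with \eqref{D} is a small coupling term. Let
$\zeta_j\in C_c^\infty(\Lambda_j)$ and $\zeta_0\in C^\infty(\R^3)$ be
nonnegative with $\sum_{j=0}^k\zeta_j^2=1$. Let $\widetilde W_j\in C(\T_j)$
satisfy $W_j+\widetilde W_j=V$ on $\Lambda_j$. These functions will be chosen in
Section \ref{S4}. For a spinor $w$ on $\R^3$ put
\[
Jw=(\zeta_jw)_{j=0}^k,\qquad \Gamma w=([D,\zeta_j]w)_{j=0}^k,
\qquad\text{so that}\quad J^*u=\sum_j\zeta_ju_j .
\]
Let $\mathbf A$ be the diagonal operator with entries $H_0+V$ and
$H_0+W_j+\widetilde W_j$. Then $\mathbf AJ=J(H_0+V)+\Gamma$, $J^*J=1$ and
$J^*\Gamma=0$. Therefore
\begin{equation}\label{intertwine}
J^*(\mathbf A-\Gamma J^*-J\Gamma^*)=(H_0+V)J^* .
\end{equation}
Let $\tilde g=\min\{g,\max_{[0,\sqrt\eps]}g\}$ and
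$\widetilde G(s)=\int_0^s\tilde g(t)t\,dt$. Fix a smooth compactly supported
$\rho:\R\to[0,1]$ with $\rho=1$ on $[0,R]$, and define
\begin{align*}
\cR(u)&=-(\Gamma J^*u,u)-\int\widetilde G(|J^*u|)+\sum_{j\ge1}\int\widetilde G(|u_j|),\\
\cS(u)&=\rho(|u|_2^2)\Big(\tfrac12\sum_{j\ge1}\int\widetilde W_j|u_j|^2+\cR(u)\Big).
\end{align*}
We have $\cR'(u)=\cN u$, where $\cN=\cN(x,u(x))$ is a matrix which tends to $0$
uniformly as $\eps\to0$. It couples $u_0$ with $u_j$ only over
$A_j=\overline{\{0<\zeta_j<1\}}$. Also
\begin{equation}\label{small}
\sup|\cS|+\sup|\cS'(u)u|\le C\max_j|\widetilde W_j|_\infty+o(1),
\end{equation}
with $C$ depending only on $\rho$. We always take the $\widetilde W_j$ so small
that, for small $\eps$, \eqref{small} is at most $1$ and $\cS'$ changes the
potentials by at most $\nu/2$.

By a \emph{family} we mean a finite convex combination
\[
F(s,u)=\sum_ip_i(s)F_{\theta_i(s)}(u),\qquad s\in[0,1]^r,
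\]
possibly with $\cS$ added, which is nonincreasing in each coordinate of $s$. The
weights and windows are $C^1$ in all variables and independent of $\eps$.

Finally let $X_{\eps,n}=\prod_{j=0}^kE_{j,n}$. For $j\ge1$, $E_{j,n}$ consists of
the trigonometric polynomials of degree at most $n$. The spaces
$E_{0,n}=E_{0,n}^+\oplus E_{0,n}^-$, with $E^\pm_{0,n}\subset E_0^\pm$, are
finite dimensional and increasing, with dense union. On each $X_{\eps,n}$,
\begin{equation}\label{growth}
|\partial_uF|\ge1+|\partial_sF|\quad\text{for large }|u| .
\end{equation}
Indeed $\Phi_0$ is nondegenerate on $E_{0,n}$, so
$|\partial_uF|\ge c(|u_0|+\sum_{j\ge1}|u_j|^3)-C$, whereas
$|\partial_sF|\le C(1+\sum_{j\ge1}|u_j|^2)$.

\section{Some auxiliary results}\label{S3}

\subsection{Critical points of the modified functionals}

We begin with a form of the concentration-compactness principle \cite{Lions}.

\begin{Lem}\label{split}
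Let $W\in C(\T_j)$ with $W<a$. Let $u_\eps$ be bounded in $H^1(\T_j/\eps)$, and
suppose that $(H_0+W-g(|u_\eps|))u_\eps\to0$ in $L^2$ as $\eps\to0$. Along a
subsequence there are at most countably many mutually diverging points
$y^i_\eps$ such that $\eps y_\eps^i\to x^i$ and
$u_\eps(\cdot+y^i_\eps)\to U^i\ne0$ in $H^1_{loc}$. Here $U^i$ solves
\eqref{lim} with $\mu=W(x^i)$, and
\[
\int\widehat G(|u_\eps|)\to\sum_iT_{W(x^i)}(U^i)\ge0 .
\]
If $|W|\le a-2\nu$, there are finitely many $U^i$, and the $H^1$ norm of $u_\eps$
outside $\bigcup_iB_\ell(y^i_\eps)$ tends to $0$ as $\eps\to0$ and then
$\ell\to\infty$.
\end{Lem}

We call $U^i$ a \emph{peak at} $x^i$.

\begin{proof}
Tile the torus by equal cubes $q$ of side between $1$ and $2$, ordered by
decreasing mass $\int_q|u_\eps|^2$. Pass to a subsequence along which all
masses converge and all mutual distances converge in $[0,\infty]$. Among the
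cubes of positive limiting mass, choose one centre $y^i_\eps$ from each class
of cubes at bounded distance. Local compactness and the equation give the
$U^i$, and $\sum|U^i|_2^2<\infty$.

Since $\int_q|u|^3\le C\|u\|_{L^2(q)}\|u\|^2_{H^1(q)}$, the integral of
$|u_\eps|^3$ outside the first $N$ cubes is $O(N^{-1/2})$. As
$|\widehat G(s)|\le ts^2+C_ts^3$ for every $t>0$, the energy formula follows.
Its terms are nonnegative by \eqref{poh}.

If $|W|\le a-2\nu$, each term is at least $\tau$, so there are finitely many.
Let $\xi$ vanish on the balls $B_\ell(y_\eps^i)$ and equal $1$ outside the
doubled balls. Since $g(s)\le\nu+C\sqrt s$,
\[
2\nu|\xi u_\eps|_2\le|(H_0+W)(\xi u_\eps)|_2\le\nu|\xi u_\eps|_2
+C\|u_\eps\|_{L^3(\supp\xi)}^{3/2}+C/\ell+o(1).
\]
This proves the last assertion.
\end{proof}

\begin{Prop}\label{compact}
Let $F$ be a family. Suppose that for each $\eps$ in a null sequence and for
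infinitely many $n$, some $F(s,\cdot)|_{X_{\eps,n}}$ has a critical point at a
level at most $c_0$. Then, as $n\to\infty$ along a subsequence, these converge to
a critical point $u=u_\eps$ of some $F(s_\eps,\cdot)$ on $\prod E_j$. Along a
subsequence $\eps\to0$ we have $s_\eps\to s$ and:
\begin{itemize}
\item[$(i)$] $u$ is bounded in $H^1$, $|u|_2^2<R$, and $|u_0|_2\to0$;
\item[$(ii)$] all conclusions of Lemma \ref{split} hold for $u_j$, $j\ge1$,
with the potential
\[
\cW_j=W_j+\widetilde W_j+\sum_i\lambda_{ij}(1-\theta_i(s)),\qquad
\lambda_{ij}=\lim2p_i\,h'\Big(\int(1-\theta_i)|u_j|^2\Big),
\]
where $\widetilde W_j=0$ if $\cS$ is absent, and the peaks have total energy at
most $c_0$;
\item[$(iii)$] if $K_j$ is essential and $u_j$ has a peak at $x_*$, then
$\nabla\cW_j(x_*)=0$, provided that $\cS$ is absent or $x_*\in\Lambda_j$.
\end{itemize}
\end{Prop}

\begin{proof}
Put $m_j=|u_j|_2^2$. For $j\ge1$ the $j$-th component of $\partial_uF$ is
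\[
\big(H_0+\cW_{j,\eps}-4(m_j-R)_+-g(|u_j|)\big)u_j+\rho\,(\cN u)_j ,
\]
and for $j=0$ it is $(H_0+\cW_{0,\eps})u_0+\rho\,(\cN u)_0$. Here
$\cW_{j,\eps}$ collects the remaining scalar terms. It depends continuously on
finitely many bounded parameters, and $|\cW_{j,\eps}|\le a-3\nu$. Since
$h(m)\ge mh'(m)$, evaluating $F-\frac12\partial_uF\,u$ at a critical point gives
\begin{equation}\label{energy}
\sum_{j\ge1}\Big(\int\widehat G(|u_j|)+(m_j^2-R^2)_+\Big)
\le c_0+|\cS(u)-\tfrac12\cS'(u)u|\le c_0+1 .
\end{equation}
As $|\widehat G(s)|\le Ms^2/2$, the $m_j$ with $j\ge1$ are bounded. Testing with
$u_j^+-u_j^-$ then gives $\|u\|\le C$ and $\|u_0\|=o(1)$ as $\eps\to0$,
uniformly in $n$.

Fix $\eps$ and let $u^n\rightharpoonup u$. The zero order coefficients are
bounded and, along a subsequence, converge almost everywhere. Let $v$ be $u^n$
minus the orthogonal projection of $u$ on $X_{\eps,n}$. The components of $v$
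on the tori tend to $0$ in $L^2$. Testing with $v^+-v^-$ therefore gives
$\|v\|^2\le(a-2\nu)|v_0|_2^2+o(1)$. So $u^n\to u$ and $u$ is critical. By its
equation, $u$ is bounded in $H^1$ uniformly in $\eps$.

Let $\eps\to0$. The first part of Lemma \ref{split} gives
$\liminf\int\widehat G(|u_j|)\ge0$. By \eqref{energy},
$4(m_j-R)_+\le2\bar c/R\le\nu$. Hence the second part of that lemma applies, and
$|u|_2^2\to\sum|U^i|_2^2<R$. So the terms $(m_j-R)_+$ vanish, $\rho=1$ near
$|u|_2^2$, and the error in \eqref{energy} is $o(1)$. This proves $(i)$ and $(ii)$.

For $(iii)$ apply \eqref{force} to $u_j$, or to the pair $(u_0,u_j)$ if $\cS$ is
present. Use $\xi(\eps x)$, where $\xi=1$ near $x_*$ and the support of $\xi$
contains no other location of a peak of $u_j$. The right side is $o(\eps)$. On
the left, $\cR$ and the term $\frac\eps2\nabla V|u_0|^2$ contribute $o(\eps)$.
Dividing by $\eps$ we obtain $\nabla\cW_j(x_*)\sum_{x^i=x_*}|U^i|_2^2=0$.
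\end{proof}

\subsection{Cubes of sublevel sets}

Let $(C_S)$ be chain complexes indexed by $S\subset\{1,\dots,r\}$, with
$C_{S'}\subset C_S$ for $S\subset S'$. Their \emph{total complex}
$\Tot(C_S)=\bigoplus_SC_S[|S|]$ is the iterated mapping cone of these
inclusions, taken in any order. For a function $F(s,\cdot)$, $s\in[0,1]^r$, let
$F_S$ be its value at the vertex where $s_i=0$ exactly for $i\in S$.

\begin{Lem}\label{deform}
Let $F\in C^1([0,1]^r\times\R^N)$ be nonincreasing in each $s_i$ and satisfy
\eqref{growth}. Let $b'<b$, and suppose that
$\Tot C_*(\{F_S<b'\})\to\Tot C_*(\{F_S<b\})$ is nonzero in homology. Then there
is a point at which
\[
b'\le F\le b,\qquad \partial_uF=0,\qquad
-\partial_{s_i}F\ge\frac{b-b'}{r+1}\quad\text{for all }i .
\]
\end{Lem}

\begin{proof}
Extend $F$ to $s\in(-\infty,1]^r$ by replacing $s_i$ with $\max\{s_i,0\}$. Put
$Y^b=\{F<b\}$ and $Y^b_i=Y^b\cap\{s_i<0\}$. By monotonicity, the projections
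$\bigcap_{i\in S}Y_i^b\to\{F_S<b\}$ are homotopy equivalences. Since the
$Y_i^b$ are open, the total complex computes $H_*(Y^b,\bigcup_iY_i^b)$.

Suppose there is no such point. Then at each point of $[0,1]^r\times\R^N$ with
$b'\le F\le b$ there is a vector $(-e_i,y)$ along which the derivative of $F$
is less than $(b-b')/(r+1)$. By \eqref{growth} we can take $|y|=1$ for large
$|u|$. A partition of unity gives a bounded, locally Lipschitz vector field
with this property, and with $\dot s_i\le0$ and $\sum\dot s_i=-1$ everywhere.
Extend it in the same way as $F$; this preserves the bound on the derivative.
During the time $r+1$ its flow keeps $Y^{b'}$ inside $Y^b$ and preserves each
condition $s_i<0$. At the end some $s_i$ is negative. So the map in homology is
zero.
\end{proof}

Fix a sequence $\eps\to0$. To avoid carrying error terms, fix an ultrafilter on
the pairs $(\eps,n)$ which contains all sets
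$\{\eps\le\eps_0,\ n\ge n_0(\eps)\}$. ``Almost all'' refers to it. A property of
almost all pairs holds, for arbitrarily small $\eps$, for infinitely many $n$.

For a functional $F$ we define a chain complex $\cC^b(F)$. An element of degree
$q$ is a collection of singular chains in $X_{\eps,n}$ of degree
$q+\dim_\R X_{\eps,n}^-$, all lying in $\{F<b'\}$ for some $b'<b$ independent of
$(\eps,n)$. Collections that agree for almost all pairs are identified. Note that
$\cC^b=\bigcup_{b'<b}\cC^{b'}$.

\begin{Cor}\label{crit}
Let $F$ be a family and $b\le c_0$. If $\Tot\cC^b(F_S)$ is not acyclic, then
there are critical points as in Proposition \ref{compact} at which all the
$-\partial_{s_i}F$ are bounded below by a positive constant.
\end{Cor}

\begin{proof}
A nontrivial cycle lies below some level $b'<b$. For almost all pairs it does
not bound below $(b+b')/2$. Apply Lemma \ref{deform} and Proposition
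\ref{compact}.
\end{proof}

For open $O\subset\M$ let $\cC^b(O)$ be the directed union of the
$\cC^b(F_\theta)$ with $\supp\theta\subset O$. An \emph{$r$-cube}
$(O;Z_1,\dots,Z_r)$ consists of an open set and pairwise disjoint, relatively
closed subsets. It is \emph{nontrivial} if
$\Tot\cC^b(O\setminus\bigcup_{i\in S}Z_i)$ is not acyclic for some $b\le c_0$.

\begin{Lem}\label{degree}
A nontrivial $r$-cube has $r\le c_0/\tau$.
\end{Lem}

\begin{proof}
Take a window $\theta$ supported in $O$. Take windows $\xi_i$ with disjoint
supports and $\xi_i=1$ near $Z_i\cap\supp\theta$. Put
$\theta_S=\theta\,(1-\sum_{i\in S}\xi_i)$. Every element of the total complex
lies in a subcomplex $\Tot\cC^b(F_{\theta_S})$ of this form, so one of these is
not acyclic. Interpolate the $F_{\theta_S}$ multilinearly. Then
$-\partial_{s_i}F\le C\int\xi_i|u|^2$. By Corollary \ref{crit} there is a peak
in each $\supp\xi_i$, and each has energy at least $\tau$.
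\end{proof}

\begin{Lem}\label{link}
The cube $(\M;\T_1,\dots,\T_k)$ is nontrivial.
\end{Lem}

\begin{proof}
Its vertices are the complexes of $F_S=\sum_j\Phi_j+\sum_{j\in S}h_j$, where
$h_j=h(|u_j|_2^2)$. Fix $t>0$ with $(2k+1)t\le\min\{\delta,\eta\}$.

Take a path as in the definition of $d_j$ with maximum below $d_j+t$. Cut it
off in space, centre it at a point of $K_j/\eps$, and truncate its Fourier
series. For almost all pairs we get a path $p$ such that, for all $\chi$,
\[
\Phi_j(p(s),\chi)<d_j+t,\qquad \Phi_j(p(0),\chi)\le0,\qquad \Phi_j(p(1),\chi)<0 .
\]
Let $\chi$ range over a large ball of lower components in $E_{j,n}$. Let $z_j$
be the boundary of the chain $(s,\chi)\mapsto(p(s),\chi)$. Then $\Phi_j\le0$ on
$z_j$. Let $\Pi$ be the projection on $\{(0,\chi)\}$ along $E_j^+$. By
\eqref{sphere}, $\|(1-\Pi)(p(1),0)\|>\varrho$. Hence
$u\mapsto(\|u-\Pi u\|-\varrho,\Pi u)$ has degree $\pm1$ on the chain, so $z_j$
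links the sphere in \eqref{sphere}. The infimum of the levels below which $z_j$
bounds thus lies in $[\tau,d_j+t]$. Let $c_j$ be its limit along the
ultrafilter. For almost all pairs, $z_j$ bounds a chain $\Sigma_j$ in
$\{\Phi_j<c_j+t\}$, but none in $\{\Phi_j<c_j-t/2\}$.

We claim that $z_j$ does not bound in $\cU_j=\{\Phi_j+h_j<c_j+\delta-t\}$.
Otherwise Lemma \ref{deform} applies to $\Phi_j+\delta-s(\delta-h_j)$ between
the levels $c_j+\delta-t$ and $c_j+\delta-t/2$. It gives a critical point in
this range with $h_j<\delta$, hence $|u_j|_2^2<m_0$. At such a point
$\Phi_j\le\int\widehat G(|u_j|)\le\tau/2$. Its level is at most
$\tau/2+\delta$, a contradiction.

Let $\Sigma_0$ be a ball in $E_{0,n}^-$ with $\Phi_0\le-k\delta$ on its boundary,
and let $\cU_0=E_{0,n}\setminus E_{0,n}^+$. Put
$\cU=\{u:u_j\in\cU_j\text{ for some }j\ge0\}$. By the K\"unneth formula,
$\Sigma=\prod_j\Sigma_j$ is nonzero in $H_*(X_{\eps,n},\cU)$.

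Set $b=\sum_{j\ge1}c_j+(k+1)t\le c_0$. Since $h_j\le\delta$, we have
$\{F_S<b\}\subset\cU$ for $S\ne\emptyset$. Divide all vertices of the cube by
the smallest one, which does not change the homology of the total complex. The
chains $\pm\Sigma_0\times\prod_{j\in S}z_j\times\prod_{j\notin S}\Sigma_j$ then
form a cycle. Projection to the component $S=\emptyset$, modulo chains in $\cU$,
is a chain map which sends this cycle to $\Sigma$. So it is not a boundary.
\end{proof}

\subsection{Excision}

A \emph{box} in $\M$ is a nonempty open coordinate box whose sides are shorter
than half the side of the torus. Nonempty finite intersections of boxes are boxes.

\begin{Lem}\label{cech}
Let $\cD$ be a functor from the open subsets of an open set $O\subset\M$ to
chain complexes. Assume that $\cD$ preserves directed unions and that
$\cD(\emptyset)$ is acyclic. Assume also that it sends every square
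$(A\cap B,A,B,A\cup B)$ to a square with acyclic total complex.
\begin{itemize}
\item[$(i)$] If $\cD$ is acyclic on all boxes, then $\cD(O)$ is acyclic.
\item[$(ii)$] Suppose that $O$ is a box and that inclusions of boxes induce
isomorphisms in homology. Then for $O^-\subset O^+\subset O$ the cone of
$\cD(O^-)\to\cD(O^+)$ has homology $H_*(O^+,O^-)\otimes H_*\cD(O)$, naturally in
the pair and in $\cD$.
\end{itemize}
\end{Lem}

\begin{proof}
For an open cover $(B_i)$ of $A$, the \v Cech complex
$\bigoplus\cD(B_{i_0}\cap\dots\cap B_{i_p})[p]$ maps quasi-isomorphically to
$\cD(A)$. This follows by induction for finite covers, and by directed unions in
general. Taking the cover by all boxes in $A$ gives $(i)$. In case $(ii)$, omit
the empty intersections and map the other terms to $\cD(O)$. This is a natural
quasi-isomorphism to $C_*(\text{nerve})\otimes\cD(O)$. The same argument,
applied to singular chains, identifies the chains of the nerve with those of
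$A$ up to natural quasi-isomorphisms.
\end{proof}

Call a cube \emph{admissible} if $r\ge k$ and $Z_j\subset\T_j$ for $j\le k$, with
$Z_j=\T_j$ for the wells. By Lemmas \ref{degree} and \ref{link} there is a
\emph{largest} $r$ for which a nontrivial admissible $r$-cube exists. We fix this
$r$. For open pairs $O_i^-\subset O_i^+$, $1\le i\le r$, with the $O_i^+$
disjoint, put
\[
\cD^b\big((O_i^+,O_i^-)_i\big)=\Tot\cC^b\Big(\bigcup_{i\in S}O_i^-\cup\bigcup_{i\notin S}O_i^+\Big).
\]
If all $O_i^-$ are empty we write $\cD^b(O_1^+,\dots,O_r^+)$. Up to
quasi-isomorphism, the general case is obtained from this one by taking mapping
cones in each variable.

\begin{Prop}\label{kunneth}
For $j\le k$ let $Q_j=Q\subset\T_j$ if $K_j$ is essential, and $Q_j=\T_j$ if it is
a well. There are boxes $Q_{k+1},\dots,Q_r$, with all the $Q_i$ disjoint, and
levels $b'<b\le c_0$ with the following property. For each essential $K_j$ let
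$(O_j^+,O_j^-)\subset(\hat O_j^+,\hat O_j^-)$ be open pairs in $Q_j$ whose
inclusion is nonzero in homology. For the other indices let both pairs be
$(Q_i,\emptyset)$. Then
\[
\cD^{b'}\big((O_i^+,O_i^-)_i\big)\to\cD^b\big((\hat O_i^+,\hat O_i^-)_i\big)
\]
is nonzero in homology.
\end{Prop}

\begin{proof}
We study $\cD^b(O_1,\dots,O_r)$ for $b\le c_0$, where $O_j\subset\T_j$ for
$j\le k$, with equality for the wells. The variables that do not belong to
wells are called free. They lie in tori on which $W_j$ is constant.

{\it Step 1. Lemma \ref{cech} applies in each free variable.}
The assumptions on directed unions and on $\emptyset$ are clear. The square of
$A$ and $B$ has the homology of an admissible $(r+1)$-cube, whose closed sets
are $A\setminus B$, $B\setminus A$ and the other $O_i$. It is acyclic because
$r$ is maximal.

{\it Step 2. In a free variable, inclusions of boxes $B'\subset B$ are
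quasi-isomorphisms.}
It suffices to prove this with fixed windows in place of the other variables.
Take the origin in $B'$. Consider windows $\theta$ supported in $B$ which equal
$1$ near $0$ and are nonincreasing along rays. They are cofinal both for $B$ and
for $B'$. Put $\theta_t=\theta(\cdot/t)$ for $0<t\le1$.

Form the family in which $t\in[t_0,1]$ is one parameter and the other directions
are interpolated multilinearly. At a peak in $B\subset\T_j$, Proposition
\ref{compact}$(iii)$ gives $\lambda\nabla\theta_t=0$, where
$\lambda=\sum_i\lambda_{ij}$. Since
$\partial_t\theta_t=-t^{-1}x\cdot\nabla\theta_t$, at the critical points we have
\[
-\partial_tF\to\frac\lambda2\sum_{x^i\in B}\partial_t\theta_t(x^i)\,|U^i|_2^2=0 .
\]
By Corollary \ref{crit}, $\theta_{t_0}\le\theta$ induces a quasi-isomorphism. If
$\theta'\le\theta$ are two such windows, then
$\theta'_t\le\theta_t\le\theta'\le\theta$ for small $t$. Both two-step
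compositions are quasi-isomorphisms, hence so are all three maps. Now take
directed unions.

{\it Step 3. $\cD^b(Q_1,\dots,Q_r)$ is not acyclic for some $b\le c_0$.}
Let $(O;Z_1,\dots,Z_r)$ be admissible and nontrivial at the level $b$. Choose
disjoint open sets $O_i$ with $Z_i\subset O_i\subset O$, and $O_j\subset\T_j$ for
$j\le k$. Adding the closed set $O\setminus\bigcup O_i$ gives a trivial
$(r+1)$-cube. So $\cD^b((O_i,O_i\setminus Z_i)_i)$ is not acyclic. Hence neither
is $\cD^b(O_1',\dots,O_r')$ for some choice of
$O_i'\in\{O_i,O_i\setminus Z_i\}$. For a well, necessarily $O_j'=\T_j$. By Lemma
\ref{cech}$(i)$ we may replace the free variables by boxes, one at a time. By
Step 2 we may shrink these boxes, move them within their tori through chains of
overlapping boxes, and enlarge them. This yields the $Q_i$.

{\it Step 4. Conclusion.}
Choose $b'<b$ such that some nonzero class of $\cD^b(Q_1,\dots,Q_r)$ comes from
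the level $b'$. Apply Lemma \ref{cech}$(ii)$ successively in the variables
of the essential sets. We get
\[
H_*\cD^b\big((O_i^+,O_i^-)_i\big)\cong
\bigotimes_{K_j\text{ essential}}H_*(O_j^+,O_j^-)\otimes H_*\cD^b(Q_1,\dots,Q_r),
\]
naturally in the pairs and in the level. A tensor product of nonzero linear maps
is nonzero.
\end{proof}

The levels $b',b$ do not depend on the neighbourhoods $\Lambda_j$ of the
essential sets, because these do not enter $F_\theta$.

\section{Proof of the main results}\label{S4}

We first adapt windows to the potential.

\begin{Lem}\label{windows}
Let $K$ be essential at level $\mu$, let $\Lambda$ be a small neighbourhood of
$K$, and put $\Lambda^-=\Lambda\cap\{V<\mu\}$. There are
$\theta^-\le\theta^+$ in $C^1_c(\Lambda,[0,1])$ and open sets $O^-\subset O^+$
such that:
\begin{itemize}
\item[$(i)$] $\theta^\pm=1$ on $O^\pm$, $\supp\theta^-\subset\Lambda^-$, and
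$H_*(O^+,O^-)\to H_*(\Lambda,\Lambda^-)$ is nonzero;
\item[$(ii)$] the interior $N$ of $\{\theta^+=1,\ \theta^-=0\}$ has a compact
subset $K'$ containing every point at which $\theta^+>\theta^-$ and
$\nabla V=\lambda^+\nabla\theta^++\lambda^-\nabla\theta^-$ for some
$\lambda^\pm\ge0$.
\end{itemize}
\end{Lem}

\begin{proof}
Take $\psi,\xi\in C_c^\infty(\Lambda,[0,1])$ with $\psi=1$ near $K$ and $\xi=1$
near $\supp\psi$. Let $A=\overline{\{0<\psi<1\}}$. Choose $t_0>0$ with
$2t_0|\nabla\psi|<|\nabla V|$ on $A\cap\{|V-\mu|\le t_0\}$. Pick a regular value
$\mu^+\in(\mu,\mu+t_0)$ and put $O^+=\{V<\mu^+\}\cap\operatorname{int}\{\psi=1\}$.
Since chains are compact, there is a regular value $\mu^-\in(\mu-t_0,\mu)$ such
that the map in $(i)$ is nonzero for $O^-=O^+\cap\{V<\mu^-\}$.

Take $t>0$ so small that $\mu^-+t<\mu$, $\mu^++t<\mu+t_0$, and $V$ has no
critical point in $\supp\psi$ with value in $[\mu^\pm,\mu^\pm+t]$. Let
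$\vartheta$ be smooth and nonincreasing, equal to $1$ below $\mu^-$ and to $0$
above $\mu^-+t$. Put
\[
\theta^-=\xi\,\vartheta(V),\qquad\theta^+=\xi\,\vartheta\big(V-(\mu^+-\mu^-)\psi\big).
\]
Then $(i)$ holds. At a point as in $(ii)$ we have $\psi>0$, $\mu^-<V<\mu^++t$ and
$|\nabla V|\le2t_0|\nabla\psi|$. The point is therefore not in $A$, and
$\nabla V=0$ there. So we can take
$K'=\{x\in\supp\psi:\nabla V=0,\ \mu^-\le V\le\mu^++t\}$.
\end{proof}

\begin{Prop}\label{exist}
Let $\eta>0$ and neighbourhoods $\Lambda_j$ of the $K_j$ be given. Every sequence
$\eps\to0$ has a subsequence for which there are solutions
$v_\eps\in H^1(\R^3,\C^4)$ of
\begin{equation}\label{scaled}
H_0v+V(\eps x)v=g(|v|)v
\end{equation}
with $|v_\eps|_2^2\le R$ and $\limsup\int\widehat G(|v_\eps|)\le\sum_jd_j+\eta$.
The mass of $v_\eps$ in each $\Lambda_j/\eps$ is at least $m_0$, and its mass
outside these sets tends to $0$.
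\end{Prop}

\begin{proof}
{\it Step 1. Choice of the family.}
We may decrease $\eta$ and the $\Lambda_j$. If there are wells, Lemma
\ref{ground} allows us to arrange that
\begin{equation}\label{gap}
\begin{aligned}
&\gamma>d_j+2\eta\ \text{ on }[\tfrac12(\mu_j+\mu_j'),\mu_j']&&\text{for the wells},\\
&\gamma\circ V\ge d_j-\eta/k\ \text{ on }\Lambda_j&&\text{for the essential sets}.
\end{aligned}
\end{equation}
Take $b'<b$ and the $Q_i$ from Proposition \ref{kunneth}. Then shrink the
neighbourhoods of the essential sets. This allows us to choose the
$\widetilde W_j$ so small that, by \eqref{small}, $|\cS|<(b-b')/4$ for small
$\eps$. For the wells take $\widetilde W_j=0$.

For essential $K_j$ take $\theta_j^\pm,O_j^\pm,N_j,K_j'$ from Lemma
\ref{windows}. For a well put $\theta_j^+=1_{\T_j}$, $\theta_j^-=0$,
$N_j=\Lambda_j$ and $K_j'=\Lambda_j\cap\{V\le\frac12(\mu_j+\mu_j')\}$. In both
cases choose $\zeta_j$ supported in $N_j$ and equal to $1$ near $K_j'$. For $i>k$
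let $\theta_i^-=0$ and let $\theta_i^+$ be a window supported in $Q_i$. Put
$\theta_S=\sum_{i\in S}\theta_i^-+\sum_{i\notin S}\theta_i^+$.

Apply Proposition \ref{kunneth} to the inclusions
$(O_j^+,O_j^-)\subset(\Lambda_j,\Lambda_j^-)$. If the $\theta_i^+$ with $i>k$ are
large enough, a cycle with nonzero image lies in $\Tot\cC^{b'}(F_{\theta_S})$.
Hence $\Tot\cC^{b'}(F_{\theta_S})\to\Tot\cC^b(F_{\theta_S})$ is nonzero in
homology. This map factors through $\Tot\cC^{(b+b')/2}(F_{\theta_S}+\cS)$. So
Corollary \ref{crit} applies to the multilinear interpolation of the
$F_{\theta_S}+\cS$. Let $u$ denote the resulting critical points.

{\it Step 2. Location of the peaks.}
Since $-\partial_{s_j}F\le C\int(\theta_j^+-\theta_j^-)|u_j|^2$, each $u_j$ with
$j\ge1$ has a peak in $\{\theta_j^+>\theta_j^-\}$. If $K_j$ is essential, then on
$\Lambda_j$
\[
\cW_j=V+\lambda^+(1-\theta_j^+)+\lambda^-(1-\theta_j^-),\qquad\lambda^\pm\ge0 .
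\]
By Proposition \ref{compact}$(iii)$ and Lemma \ref{windows}$(ii)$, all peaks in
$\{\theta_j^+>\theta_j^-\}$ then lie in $K_j'$. For every $j$ we conclude that
$\int(1-\theta_S)|u_j|^2>m_0$ when $j\in S$ and $\eps$ is small, so $h'$ vanishes
at this value. When $j\notin S$ we have $\theta_S=1$ on $N_j$. The window terms
thus drop out of the equation for $u_j$ on $N_j$. For a well they drop out on all
of $\T_j$.

Each peak in the torus of a well has energy at least $d_j$, by Lemma
\ref{ground}$(iii)$. The total energy is at most $c_0$. By \eqref{gap}, all
these peaks lie in $K_j'$ as well. So for every $j$, $u_j$ has a peak in $K_j'$
and none in $N_j\setminus K_j'$.

{\it Step 3. Cutting out a solution.}
Put $v=J^*u$. Apply $J^*$ to the equation for $u$. By \eqref{intertwine},
Proposition \ref{compact}$(i)$ and Step 2,
\begin{equation}\label{cut}
(H_0+V)v=\tilde g(|v|)v+\sum_{j\ge1}\zeta_j\,(g-\tilde g)(|u_j|)\,u_j .
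\end{equation}
Take $\xi_j\in C_c^\infty(N_j\setminus K_j')$ equal to $1$ near $A_j$. By
\eqref{loc}, $u_j\to0$ uniformly over $\supp\xi_j$, so $g(|u_j|)\le\nu$ there.
Since $|(H_0+V)f|_2\ge4\nu|f|_2$, the equations for $u_j$ and $u_0$ give
\[
|\xi_ju_j|_2\le C\eps+o(1)|u_0|_2,\qquad |u_0|_2\le o(1)\sum_j|\xi_ju_j|_2 .
\]
These norms are therefore $O(\eps)$. By \eqref{loc}, $|u_0|\le C\eps$ everywhere
and $|u_j|\le C\eps$ over $A_j$.

Where some $\zeta_j$ with $j\ge1$ equals $1$, we have $v=u_j$. Everywhere else
$|v|\le\sqrt\eps$, and $|u_j|\le\sqrt\eps$ if $\zeta_j>0$. Since $g=\tilde g$ on
$[0,\sqrt\eps]$, the right side of \eqref{cut} equals $g(|v|)v$ in both cases.
So $v$ solves \eqref{scaled}. Its peaks are those of the $u_j$ in the sets
$K_j'$, and the remaining assertions follow from Proposition \ref{compact}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A}, \ref{B} and \ref{Cthm}]
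Proposition \ref{exist} holds for every null sequence, and $R$ is independent of
$\eta$ and of the $\Lambda_j$. A diagonal argument therefore gives solutions
$v_\eps$ of \eqref{scaled} for all small $\eps$, with $|v_\eps|_2^2\le R$ and
$\limsup\int\widehat G(|v_\eps|)\le\sum_jd_j$, for which the assertions about the
mass hold for all neighbourhoods of the $K_j$. By the equation and \eqref{loc},
$v_\eps$ is bounded in $H^1\cap C^{1/2}$ and lies in $W^{1,q}$ for
$2\le q<\infty$. Put $w_\eps=v_\eps(\cdot/\eps)$.

Cutting $v_\eps$ off outside $Q/\eps$ changes it by $o(1)$ in $H^1$. So Lemma
\ref{split} applies and gives $(iii)$. There is at least one peak in each $K_j$,
and the total energy is at most $\sum_jd_j$. By the H\"older bound, the
convergence in $(iii)$ is also uniform.

Let $Y_\eps$ be a maximal $1$-separated subset of $\{|v_\eps|\ge s_1\}$, and put
$P_\eps=\eps Y_\eps$. Its cardinality is bounded by \eqref{loc}. Its location
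follows from $(iii)$ and $|U^i|_\infty>s_1$. Let $f=e^\psi v_\eps$ with
$\psi=\min\{\nu\dist(\cdot,Y_\eps),n\}$. Then
\[
4\nu|f|_2\le|(H_0+V)f|_2\le2\nu|f|_2+Me^\nu|v_\eps|_2 .
\]
Letting $n\to\infty$ and using \eqref{loc} gives the exponential bound in $(ii)$.

Under $(g_3)$, a peak in $K_j$ has energy at least $\gamma(\mu_j)\ge d_j$. Hence
each $K_j$ carries exactly one peak, and its energy is $d_j=\gamma(\mu_j)$. The
set $Y_\eps$ then stays within bounded distance of the $k$ rescaled maximum
points, which can replace it.

It remains to remove the truncation. Every profile has energy at most
$\sum_jd_j$. If $k=1$ or $(g_3)$ holds, it has energy at most $\max_jd_j$. In all
the cases considered, the choice of $s_*$ gives $|U^i|_\infty\le s_*$. Thus
$|w_\eps|_\infty\le s_*+1$ for small $\eps$, and $w_\eps$ and the $U^i$ solve the
original equations. In Theorem \ref{B}, Lemma \ref{apriori} shows that every
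solution of the original equation \eqref{lim} with $\mu=\mu_j$ and energy at most
$d_j$ is bounded by $s_*$, and so solves the truncated equation. Hence $U^j$ has
least energy for the original nonlinearity as well.
\end{proof}

\end{document}
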